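\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cG{\mathcal G}
\def\cL{\mathcal L}
\def\PG{{\rm PG}}
\def\AG{{\rm AG}}
\def\F{{\mathbb F}}

\begin{document}

\title{Asymptotically smallest complete caps in $\PG(r,q)$, $q$ even}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}\footnotetext{\emph{Mathematics Subject Classification (2020):} Primary: 51E22. Secondary: 51E20; 94B05; 94B75.}}

\begin{abstract}
We show that, for every sufficiently large $r$ and every even $q$, the space $\PG(r,q)$ has a complete cap with at most $(1+r^{-1/9})\sqrt{2q^{r+1}}/(q-1)$ points. Thus in characteristic two the trivial lower bound is asymptotically exact, leading constant included, and uniformly in $q$. Equivalently, over every field of even order there are quasi-perfect linear codes of minimum distance $4$ whose covering density tends to $1$. The caps are obtained by lifting a family of conics of $\PG(4,q^s)$ whose pairwise joins belong to one pencil of quadrics.
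\end{abstract}

\section{Introduction}

A {\em cap} of the projective space $\PG(r,q)$ is a pointset meeting every line in at most two points, and a line meeting it in two points is a {\em secant}. The cap is {\em complete} if every point outside it lies on a secant, that is, if it is maximal under inclusion. An arbitrary pointset with this covering property is called {\em saturating}. We write $t_2(r,q)$ for the least size of a complete cap of $\PG(r,q)$.

Take the points of a complete cap of size $n$ as the columns of a parity check matrix. Up to sporadic exceptions, the result is a quasi-perfect $[n,n-r-1,4]_q$ code of covering radius $2$, see \cite{GDT}. Its {\em covering density} is
\[
\frac{1+n(q-1)+\binom n2 (q-1)^2}{q^{r+1}},
\]
the average number of codewords within distance $2$ of a word. The density is at least $1$, and the same holds for saturating sets. This gives the {\em trivial lower bound}
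\begin{equation}\label{trivial}
t_2(r,q)\ \ge\ \tau(r,q)-1, \qquad \mbox{where }\ \tau(r,q)=\frac{\sqrt{2q^{r+1}}}{q-1}.
\end{equation}
For large $q$ one has $\tau(r,q)\sim\sqrt2\,q^{(r-1)/2}$.

How close $t_2(r,q)$ comes to \eqref{trivial} has been studied since B. Segre \cite{Segre} found complete caps with $3q+2$ points in $\PG(3,q)$, $q$ even. His example was carried to higher dimensions by F. Pambianco and L. Storme \cite{PS}, and their bounds were lowered in \cite{G,DGMP}. For even $q>8$, the caps of \cite{DGMP} have about $(2+t_2(2,q)/q)\,q^{(r-1)/2}$ points if $r\ge5$ is odd, and about $t_2(2,q)\,q^{(r-2)/2}$ points if $r\ge4$ is even. When $q$ is an even square and $r\ge4$ is even, D. Bartoli, M. Giulietti, G. Marino and O. Polverino \cite{BGMP} obtained complete caps of $\AG(r,q)$ with $2q^{(r-1)/2}$ points. A. Cossidente, B. Csajb\'ok, G. Marino and F. Pavese \cite{CCMP} then showed that $t_2(4n+1,q)\le 2(q^{2n+1}-1)/(q-1)$ for all $q>2$, which is about $\sqrt2\,\tau(4n+1,q)$. For the affine ternary case see \cite{GV}. Probabilistic methods apply in every dimension but lose a logarithmic factor \cite{KV,BFMP}. For fixed $r$, the best bound of this kind is $(1+o(1))\sqrt{(r+1)q^{r-1}\log q}$, due to J. Schillewaert and J. Verstra\"ete \cite{SV}. We refer to \cite{G1,DGMP2} for surveys.

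The constant $2$ in these constructions has a simple cause. The cap consists essentially of two halves, and the covering is done by the secants joining one half to the other. The remaining secants are wasted, so the density is about $2$. Smaller densities are known over small fields, but they stay away from $1$. For instance, for $q=2$ and with no condition on the minimum distance, the limit density recently reached in \cite{DMPW} is $2601/2048$.

Here we remove this waste in characteristic two. We prove that there is an absolute constant $r_0$ such that
\[
\tau(r,q)-1\ \le\ t_2(r,q)\ \le\ \left(1+r^{-1/9}\right)\tau(r,q)\qquad\mbox{for all $r\ge r_0$ and all even $q$}
\]
(Theorem \ref{main}). To our knowledge, $t_2(r,q)$ had not been determined asymptotically for any infinite family of spaces. For saturating sets we also obtain the constant $\sqrt2$ in fixed dimension, as $q$ grows (Theorem \ref{saturating}). The constant $r_0$ is large and we do not optimize it. Our method says nothing about odd $q$.

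The proof starts from conics $\cC_\alpha$ of $\PG(4,q^s)$, $\alpha\in\F_{q^s}$, such that the join of $\cC_\alpha$ and $\cC_\beta$ is a quadric depending only on $\alpha+\beta$. This turns the covering problem into an additive one. The union of the conics has many trisecants, and we destroy them by lifting to a larger space in a way that keeps almost all secants useful. A last lifting makes the cap complete.

Several ingredients come from earlier work. Our liftings are variants of the product construction \cite{Muk}. Parabolas were used as fibres in \cite{PS,G}, and varying the fibre with the base point is the idea behind the concatenating constructions of \cite{Dav}. Curved sets that behave like complementary subspaces are the theme of \cite{CCMP}. Covering almost everything first, and patching the rest in a larger space, is a device from \cite{CEK,KSV}.

\section{Preliminaries}

Throughout, $q$ is even. In particular $x\mapsto x^2$ and $x\mapsto\sqrt x$ are additive bijections of every field that occurs. Vector spaces are over $\F_q$ unless otherwise stated. A pointset of $\PG(V)$ is identified with a fixed set of representative vectors. For sets of vectors, $A+B=\{a+b: a\in A,\ b\in B\}$.

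A subset of a vector space is an {\em affine cap} if no three of its elements lie on an affine line. Translates and direct products of affine caps are affine caps. Given an extension $E$ of $\F_q$, we write $\omega(a,b)=a^2+ab+\nu b^2$ for an irreducible quadratic form over $E$. For $p,p'\in E^2$ and $\lambda+\mu=1$ we have
\begin{equation}\label{omega}
\lambda\omega(p)+\mu\omega(p')=\omega(\lambda p+\mu p')+\lambda\mu\,\omega(p+p').
\end{equation}
Hence the graph of $\omega$ is an affine cap of $E^3$.

\begin{defin}
A {\em $k$-system} of a vector space $W$ is a family of additive subgroups $A_1,\dots,A_k$ of size $|W|^{1/2}$ such that $\lambda A_i+\mu A_{i'}=W$ for all $\lambda,\mu\in\F_q^*$ and all $i,i'$ with $(\lambda,i)\ne(\mu,i')$.
\end{defin}

Equivalently, $\lambda A_i\cap\mu A_{i'}=\{0\}$ for such pairs. Each $A_i$ is an affine cap, since a collinear triple $a,b,c$ would give $\lambda(a+c)=\mu(b+c)\neq 0$ with $\lambda\ne\mu$. The termwise product of two $k$-systems is a $k$-system.

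Let $E=\F_{q^m}$ with $q^{m-1}\ge k$, and choose $\xi_1,\dots,\xi_k\in E^*$ pairwise non-proportional over $\F_q$. The {\em parabolas}
\begin{equation}\label{parabolas}
P_i=\{(y,\xi_iy^2):y\in E\}
\end{equation}
form a $k$-system of $E^2$, because $\lambda P_i=\{(y,\lambda^{-1}\xi_iy^2):y\in E\}$. So every space of dimension $2m$ with $q^{m-1}\ge k$ has a $k$-system.

\begin{lemma}\label{lift}
Let $X$ be a pointset of $\PG(V)$ and, for $x\in X$, let $A_x$ be an affine cap of $W$. Any three collinear points of the set $\{(x,a):x\in X,\ a\in A_x\}$ of $\PG(V\oplus W)$ lie over three distinct collinear points of $X$.
\end{lemma}
\begin{proof}
Let $\sum_{l=1}^3\lambda_l(x_l,a_l)=0$ with all $\lambda_l\ne0$. If two of the $x_l$ coincide, then so do all three, and $\sum\lambda_l=0$. The $a_l$ are then three collinear elements of one affine cap, which is impossible.
\end{proof}

We call this set the {\em lift} of $X$ with {\em fibres} $A_x$.

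\begin{lemma}\label{greedy}
Let $X$ be a pointset of $\PG(V)$ and let $Y$ be a vector space with $|Y|\ge q|X|$. There is a map $\eta:X\to Y$ such that $\{(x,\eta(x)):x\in X\}$ is a cap.
\end{lemma}
\begin{proof}
Choose the values one at a time. A point $x$ is collinear with fewer than $q|X|$ pairs of earlier points, and each such pair excludes one value of $\eta(x)$.
\end{proof}

The next lemma provides an affine cap that is almost complementary to the members of a $k$-system, although it leaves one coordinate unused.

\begin{lemma}\label{spare}
Let $E=\F_{q^m}$ with $q^{m-1}\ge k$. In $E^8$ there are a $k$-system $A_1,\dots,A_k$ and an affine cap $S$ of size $|E|^4$ such that
\begin{enumerate}[\rm(i)]
\item the last coordinate vanishes on $S$,
\item $\lambda S+\mu A_i$ misses at most $|E|^7$ vectors, for all $i$ and all $\lambda,\mu\in\F_q^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\rho\in E^*$, let $N_\rho$ be the kernel of the additive map
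\[
\delta:E^8\to E^4,\qquad \delta(w)=\left(\rho w_2+w_3^2,\ \rho w_4+w_5^2,\ \rho w_1+w_6^2,\ \rho w_7+w_8^2\right).
\]
Then $|N_\rho|=|E|^4$, $\lambda N_\rho=N_{\lambda\rho}$, and $N_\rho\cap N_{\rho'}=\{0\}$ for $\rho\ne\rho'$. So the groups $A_i=N_{\xi_i}$ form a $k$-system. Put
\[
S=\left\{\left(y_1,\ \omega(y_1,y_0),\ y_2,\ y_2^2,\ y_3^2,\ y_3,\ y_0,\ 0\right):y_0,y_1,y_2,y_3\in E\right\}.
\]
Up to the order of the coordinates, $S$ is the product of the graph of $\omega$, two parabolas and $\{0\}$. Hence it is an affine cap. On $S$ the components of $\delta$ are
\[
\delta_1=\rho\,\omega(y_1,y_0)+y_2^2,\qquad \delta_2=\rho y_2^2+y_3^4,\qquad \delta_3=\rho y_1+y_3^2,\qquad \delta_4=\rho y_0,
\]
and therefore
\[
\rho\delta_1+\delta_2+\delta_3^2=\rho^2y_0(y_1+\nu y_0).
\]
If $y_0\ne0$, the value of $\delta$ determines in turn $y_0$, $y_1$, $y_3$ and $y_2$. Thus $S+N_\rho$ contains at least $|E|^4-|E|^3$ cosets of $N_\rho$. Taking $\rho=\mu\xi_i/\lambda$ gives (ii).
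\end{proof}

We also need an additive result. A {\em $k$-colouring} of a set is a partition into $k$ classes, some of which may be empty.

\begin{prop}\label{additive}
There is an absolute constant $c_0$ with the following property. Let $T$ be a sufficiently large power of $2$ and let $n\ge40\,T\log_2T$. Then there is a $9T$-coloured set $I\subseteq\F_2^n$ with
\[
|I|\le\left(1+c_0T^{-1/4}\right)2^{(n+1)/2}
\]
such that every non-zero vector of $\F_2^n$ is a sum of two elements of $I$ of different colours.
\end{prop}
\begin{proof}
Write $T=2^t$ and choose $J\in\{t+2,t+3\}$ with $J+t\equiv n\pmod 2$. Put $d=2^J$, $Y=\F_T^{2d+1}$ and $G=\F_2^J\times Y$. Then $|G|=2^{n_1}$, where $n_1\equiv n\pmod2$ and $2n_1\le n$. All implied constants below are absolute.

\medskip
STEP 1: {\em A graph.} Put each non-zero element of $\F_2^J$ into a set $\Gamma$, independently with probability $p=\sqrt{2T/2^J}$. For $v\ne0$, let $m_v$ be the number of pairs $\{a,b\}\subseteq\Gamma$ with $a+b=v$. These pairs are disjoint, and $m_v$ is binomial with mean $T-p^2$ and variance at most $T$. The size of $\Gamma$ has mean at most $\sqrt{2^{J+1}T}$ and variance at most $2T$. By the inequalities of Markov and Chebyshev, we can fix $\Gamma$ with
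\begin{equation}\label{gamma}
|\Gamma|\le\left(1+O(T^{-1/2})\right)\sqrt{2^{J+1}T},\qquad \sum_{v\ne0}|m_v-T|=O(T^{3/2}).
\end{equation}
For each $v\ne0$ select $\min(m_v,T)$ of the pairs with sum $v$, call them {\em edges}, and label them with distinct elements of $\F_T$.

\medskip
STEP 2: {\em Covering almost all of $G$.} Choose $\F_T$-linear forms $\phi_v,\psi_v$ on $Y$, for $v\in\F_2^J\setminus\{0\}$, all of them together linearly independent. To the edge $\{a,b\}$ with sum $v$ and label $e$ attach the form $\ell_{ab}=\phi_v+e\psi_v$. For $a\in\Gamma$, let $Y_a$ be the common kernel of the forms attached to the edges at $a$. Then $\dim Y_a\ge d$, and the annihilator of $Y_a$ is a direct sum of subspaces of dimension at most one, one in each $\langle\phi_v,\psi_v\rangle$.

Let $\{a,b\}$ be an edge. For $v\ne a+b$, an edge at $a$ and an edge at $b$ with sum $v$ have different labels. So the annihilators of $Y_a$ and $Y_b$ meet exactly in $\langle\ell_{ab}\rangle$, that is,
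\[
Y_a+Y_b=\ker\ell_{ab}.
\]

For each $a\in\Gamma$, let $A_a$ be the $\F_T$-span of $d$ uniformly random vectors of $Y_a$, all chosen independently. Recall that $d$ random vectors of an $\F_T$-space fail to have the largest possible rank with probability less than $1/(T-1)$. For an edge $\{a,b\}$, the space $Y_a$ maps onto $\ker\ell_{ab}/Y_b$, which has dimension at most $d$. So, with probability at least $1-2/(T-1)$, we have $\dim A_a=d$ and $A_a+Y_b=\ker\ell_{ab}$. In that case $Y_b$ maps onto the $d$-dimensional space $\ker\ell_{ab}/A_a$. It follows that
\[
A_a+A_b=\ker\ell_{ab}\qquad\mbox{with probability at least }1-3/(T-1).
\]

Let $Z$ be the set of elements of $G$ that lie in $\{a+b\}\times(A_a+A_b)$ for no edge $\{a,b\}$. If $(v,y)\in Z$, then one of the following holds: $v=0$; $\psi_v(y)=0$; no edge with sum $v$ has the label $\phi_v(y)/\psi_v(y)$; or the edge $\{a,b\}$ with this sum and label has $A_a+A_b\ne\ker\ell_{ab}$. By \eqref{gamma}, the expected size of $Z$ is $O(T^{-1/2}|G|)$. Fix the subspaces $A_a$ so that $|Z|=O(T^{-1/2}|G|)$.

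\medskip
STEP 3: {\em Patching.} Identify $\F_2^n$ with $G\times U^2$, where $U$ is the field of order $2^{(n-n_1)/2}\ge\sqrt{|G|}$. Choose distinct $\sigma_a\in U$ for $a\in\Gamma$, and put $L_a=\{(u,\sigma_au):u\in U\}$. Let $D$ be a proper subgroup of $\{0\}\times U$ with
\[
T^{1/4}\le |D|\sqrt{|G|}/|U|\le2T^{1/4}.
\]
Let $D_1\ne D$ be a coset of $D$ in $\{0\}\times U$, and let $D_2$ be a complement of $D$ in $U^2$. We take for $I$ the union of the sets
\[
\{a\}\times A_a\times L_a\quad(a\in\Gamma),\qquad Z\times D_1,\qquad \{0\}\times D_2 .
\]
They are pairwise disjoint, except that the last two share one element. Give this element its own colour, and give one colour to the remaining part of each set. At most $2^J+2\le9T$ colours are used.

Since $L_a+L_b=U^2$ for $a\ne b$, the sets of the first kind provide the required sums for $(G\setminus Z)\times U^2$. Since $D_1+D_2=U^2$, the last two sets provide them for the non-zero vectors of $Z\times U^2$. Finally,
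\[
|I|\le|\Gamma|\,T^d\,|U|+|Z||D|+|U|^2/|D|\le\left(1+O(T^{-1/4})\right)\sqrt{2|G|}\,|U|,
\]
and $\sqrt{2|G|}\,|U|=2^{(n+1)/2}$.
\end{proof}

\section{The construction}\label{construction}

Let $Q=q^s$ and $F=\F_Q$. For $\alpha\in F$ and $u=(u_1,u_2)\in F^2$ put
\[
c_\alpha(u)=\left(u_1,\ u_2,\ \alpha u_1,\ \alpha u_2,\ \sqrt{u_1u_2}\right)\in F^5,\qquad \cC_\alpha=\{c_\alpha(u):u\in F^2\}.
\]
Each $\cC_\alpha$ is closed under multiplication by $F$. On $F^5$ consider the quadratic forms
\[
\Phi_0(p)=p_1p_2+p_5^2,\qquad \Phi_1(p)=p_1p_4+p_2p_3 .
\]

\begin{lemma}\label{law}
For all $\alpha,\beta\in F$ and $u,w\in F^2$, the vector $p=c_\alpha(u)+c_\beta(w)$ satisfies
\begin{equation}\label{phis}
\Phi_0(p)=\det(u,w),\qquad \Phi_1(p)=(\alpha+\beta)\det(u,w).
\end{equation}
If $\alpha\ne\beta$, then $\cC_\alpha+\cC_\beta=\{p\in F^5:\Phi_1(p)=(\alpha+\beta)\Phi_0(p)\}$.
\end{lemma}
\begin{proof}
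We have
\begin{align*}
\Phi_0(p)&=(u_1+w_1)(u_2+w_2)+u_1u_2+w_1w_2=u_1w_2+u_2w_1,\\
\Phi_1(p)&=(u_1+w_1)(\alpha u_2+\beta w_2)+(u_2+w_2)(\alpha u_1+\beta w_1)=(\alpha+\beta)(u_1w_2+u_2w_1).
\end{align*}
If $\alpha\ne\beta$, then $u$ and $w$ can be chosen so that $p_1,\dots,p_4$ take any prescribed values. Given these values, the equation $\Phi_1=(\alpha+\beta)\Phi_0$ has exactly one solution $p_5$.
\end{proof}

We now add two coordinates. Let $u\mapsto u^*$ be an $F$-linear map of $F^2$ with no eigenvector in $F^2$, and define
\[
\cD_\alpha=\left\{\left(c_\alpha(u),\ yu+\alpha^2u^*\right):u\in F^2\setminus\{0\},\ y\in F\right\}\subseteq F^7 .
\]
These sets are pairwise disjoint, closed under multiplication by $F^*$, and of size $Q(Q^2-1)$. We call the pair $(\alpha,Fu)$ the {\em type} of the displayed vector. There are $Q(Q-1)$ vectors of each type.

\begin{lemma}\label{types}
\begin{enumerate}[\rm(i)]
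\item If $p\in F^5$ and $\Phi_1(p)=(\alpha+\beta)\Phi_0(p)\ne0$, then $\{p\}\times F^2\subseteq\cD_\alpha+\cD_\beta$.
\item Three vectors of $\bigcup_\alpha\cD_\alpha$ with sum zero have the same type.
\end{enumerate}
\end{lemma}
\begin{proof}
$(i)$ By Lemma \ref{law}, $p=c_\alpha(u)+c_\beta(w)$ with $u,w$ linearly independent. Hence $yu+y'w$ ranges over all of $F^2$.

$(ii)$ Let the vectors have parameters $\alpha_l$, $u^{(l)}$, for $l=1,2,3$. Since $\Phi_0$ vanishes on $\cC_{\alpha_3}$, \eqref{phis} gives $\det(u^{(1)},u^{(2)})=0$. So $u^{(l)}=t_lu$ for some $u\ne0$ and $t_l\in F^*$. The first four coordinates and the $u^*$-component of the last two give
\[
\sum t_l=\sum t_l\alpha_l=\sum t_l\alpha_l^2=0 .
\]
Therefore $t_1(\alpha_1+\alpha_2)(\alpha_1+\alpha_3)=\sum t_l(\alpha_l+\alpha_2)(\alpha_l+\alpha_3)=0$. By symmetry, each $\alpha_l$ equals one of the other two, so all three are equal.
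\end{proof}

A secant of a coloured cap is {\em bichromatic} if it joins points of different colours.

\begin{prop}\label{almost}
Let $T$ be as in Proposition \ref{additive} and put $k=9T$. Let $s\ge40\,T\log_2T$, and let $N\ge(24k+9)s$ with $N\equiv s\pmod2$. Then $\PG(N-1,q)$ has a $k$-coloured cap $K$ with
\[
|K|\le\left(1+c_0T^{-1/4}\right)\frac{\sqrt{2q^N}}{q-1}
\]
such that at most $q^{N-s+2}$ points lie on no bichromatic secant.
\end{prop}
\begin{proof}
Let $I\subseteq F$ be given by Proposition \ref{additive}, applied to the additive group of $F$. View $F^7$ as an $\F_q$-space, and let $X$ be the set of points spanned by the vectors of $\bigcup_{\alpha\in I}\cD_\alpha$. A point of $X$ has a well-defined type $(\alpha,Fu)$, and we give it the colour of $\alpha$. By Lemma \ref{types} $(ii)$, three collinear points of $X$ have the same type.

Put $E=\F_{Q^3}$. Applying Lemma \ref{greedy} to each type separately, we obtain a map $\eta:X\to E$ such that $\{(x,\eta(x)):x\in X\}$ is a cap.

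Let $W=(E^8)^k\oplus W'$, where $\dim W'=N-7s-24ks$. This number is even and at least $2s$, so $W'$ has a $k$-system $A'_1,\dots,A'_k$. With $S$ and $A_i$ as in Lemma \ref{spare}, define
\[
G_i=A_i\times\dots\times A_i\times S\times A_i\times\dots\times A_i\times A'_i\subseteq W,
\]
where $S$ is in the $i$-th position. Then $G_i$ is an affine cap of size $|W|^{1/2}$. Let $\epsilon_i$ be the last standard basis vector of the $i$-th copy of $E^8$. The corresponding coordinate vanishes on $G_i$. Let $K$ be the lift of $X$ in which a point $x$ of colour $i$ has fibre
\[
G_i+\eta(x)\epsilon_i .
\]
The points of $K$ inherit their colours from $X$. Since $Q^7|W|=q^N$, the bound on $|K|$ follows from
\[
|K|\le\frac{|I|\,Q^3\,|W|^{1/2}}{q-1}\le\left(1+c_0T^{-1/4}\right)\frac{\sqrt{2Q^7|W|}}{q-1}.
\]

Assume that three points of $K$ are collinear. By Lemma \ref{lift} they lie over distinct collinear points $x_1,x_2,x_3$ of $X$. These have the same type, and so the same colour $i$. Reading the $\epsilon_i$-coordinate, we find that the points $(x_l,\eta(x_l))$ are collinear, a contradiction. Hence $K$ is a cap.

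The form $\Phi_0$ has $Q^4$ zeros in $F^5$, and $\Phi_1$ has at most $2Q^4$. So all but at most $3Q^6$ vectors $v=(p,p')\in F^5\times F^2$ have $\Phi_0(p)\Phi_1(p)\ne0$. For such a $v$, write $\Phi_1(p)/\Phi_0(p)=\alpha+\beta$ with $\alpha,\beta\in I$ of different colours $i,i'$. By Lemma \ref{types} $(i)$, $v=\lambda x+\mu x'$ with $\lambda,\mu\in\F_q^*$ and $x,x'\in X$ of colours $i,i'$.

The vector $(v,w)$ lies on a bichromatic secant whenever $w$ belongs to a certain translate of $\lambda G_i+\mu G_{i'}$. This sum is a direct product. Its factors in positions $i$ and $i'$ each miss a fraction at most $1/|E|$ of $E^8$, by Lemma \ref{spare}, and its other factors miss nothing. In all, at most $(3/Q+2/Q^3)q^N\le q^{N-s+2}$ vectors lie on no bichromatic secant.
\end{proof}

\section{Completing the cap}

The cap of Proposition \ref{almost} misses few points, but adding them greedily could increase its size too much. We pass instead to a larger space, in which the missed points can be covered cheaply.

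\medskip
\underline{Let $\kappa=3$ if $q>2$, and $\kappa=1$ if $q=2$.}
\medskip

Fix $k\ge2$, an even integer $j$ with $2^{j/2}\ge4k$, and an odd integer $f\ge4j$. Let $U=\F_{q^j}$ and let
\[
W=U^2\oplus Y\oplus W_0,\qquad \dim W=\kappa f+1,\qquad \dim Y=f-2j-1 .
\]
Denote by $\pi$ the projection of $W$ onto $U^2$, and by $H$ a fixed subspace of codimension $2$ in $\{0\}\times U$. Let $P_1,\dots,P_k$ be the parabolas \eqref{parabolas} of $U^2$. The space $Y\oplus W_0$ has even dimension at least $2j$, so it has a $k$-system $A_1',\dots,A_k'$. In this section $A_i$ denotes $P_i\times A_i'$. Thus $A_1,\dots,A_k$ is a $k$-system of $W$.

\begin{lemma}\label{infinity}
There are an additive subgroup $M$ of $H\oplus W_0$, which is an affine cap, and a cap $B$ of $\PG(W)$ with the following properties.
\begin{enumerate}[\rm(i)]
\item No point of $B$ is spanned by a vector of $M\cup A_1\cup\dots\cup A_k$.
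\item If $A\in\{M,A_1,\dots,A_k\}$, then every vector of $W$ lies in $A+B$, or in $\lambda A+\mu A$ for some $\lambda,\mu\in\F_q$ with $\lambda+\mu=1$.
\item $|M|\le q^{(\kappa-1)f/2+j}$, and every cap of $\PG(W)$ containing $B$ has at most $2q^{(\kappa+1)f/2}$ points.
\end{enumerate}
\end{lemma}
\begin{proof}
\underline{Let $q=2$.} Take $M=H$. The $k+1$ subspaces $M,A_1,\dots,A_k$ meet pairwise in $\{0\}$, and each has more than $2k$ elements. Choose a linear form on $W$ that depends only on the second coordinate of $\pi(w)$ and is non-zero on $H$. It is also non-zero on every $A_i$. Let $B$ consist of the vectors on which this form equals $1$ and which lie in none of the $k+1$ subspaces. Then $B$ is a cap, and (i) and (iii) are clear.

Let $A$ be one of the subspaces and let $w\notin A$. The form equals $1$ on more than $k$ elements of $w+A$, and each of the other $k$ subspaces contains at most one of them. So $w\in A+B$. If $w\in A$, then (ii) holds with $\lambda=1$, $\mu=0$.

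\medskip
\underline{Let $q>2$.} Put $L=\F_{q^f}$. Identify $W$ with $\F_q\times L^3$, with coordinates $(t,a,b,c)$, so that $W_0$ is the subspace $b\in\F_q$ and $U^2\oplus Y$ is a complement of $\F_q$ in the $b$-axis $L$. Let $\Theta$ be a $1$-system of $H$. Then $|\Theta|=q^{j/2-1}\ge kq$. Define
\[
M=\left\{\left(t,\ a,\ t^2+\theta,\ a^2\right):t\in\F_q,\ a\in L,\ \theta\in\Theta\right\}.
\]
This is the product of $\Theta$ and two parabolas, so it is a $1$-system of $H\oplus W_0$, of size $q^{f+j/2}$.

Let $\cL\subseteq U^2$ be the union of the sets $\lambda P_i$, for $\lambda\in\F_q^*$ and $1\le i\le k$. Every coset of $\{0\}\times U$ contains at most $k(q-1)$ elements of $\cL$. Put
\[
\cG=\{b\in L:\pi(b)\notin\cL,\ b\notin\F_q\oplus H\},\qquad B=\{(1,a,b,\omega(a,b)):a\in L,\ b\in\cG\}.
\]
Then $|L\setminus\cG|\le kq\,|L|/|U|\le|L|/4$. By \eqref{omega}, $B$ is a cap, and (i) follows from the definition of $\cG$.

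We prove (ii). Fix $\lambda,\mu\in\F_q^*$ with $\lambda+\mu=1$, so that $\lambda\ne\mu$. Then $\lambda A_i+\mu A_i=W$ and $\lambda M+\mu M=H\oplus W_0$. It remains to show that $w=(t_0,a_0,b_0,c_0')$ lies in $M+B$ when $b_0\notin\F_q\oplus H$. Put $t=t_0+1$. As $|\Theta|>k(q-1)$, there is $\theta\in\Theta$ with $\pi(b_0)+\theta\notin\cL$. Then $b=b_0+t^2+\theta$ lies in $\cG$, and in particular $b\ne0$. The vector
\[
w+(t,a,t^2+\theta,a^2)=(1,\ a_0+a,\ b,\ c_0'+a^2)
\]
belongs to $B$ if and only if $ab=c_0'+\omega(a_0,b)$. This equation has a solution $a\in L$.

We prove (iii). Consider first a point $(1,a,b,c)$ with $c\ne\omega(a,b)$. The equation $\lambda\mu\,\omega(d)=c+\omega(a,b)$ has $|L|+1$ solutions $d=(d_1,d_2)\in L^2$, at most two for each $d_2$. So $d_2$ takes more than $|L|/2$ values, and for one of them both $b+\mu d_2$ and $b+\lambda d_2$ lie in $\cG$. By \eqref{omega}, our point is on the secant joining the points of $B$ above $(a,b)+\mu d$ and $(a,b)+\lambda d$.

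Consider next a point $(0,d_1,d_2,c)$ with $d_2\ne0$. Choose $b$ with $b,b+d_2\in\cG$. The equation
\[
c=\omega(a+d_1,b+d_2)+\omega(a,b)=\omega(d_1,d_2)+ad_2+bd_1
\]
has a solution $a$, so this point is on a secant of $B$ as well. Hence a cap containing $B$ has only points of the forms $(1,a,b,\omega(a,b))$ and $(0,a,0,c)$. There are at most $2q^{2f}$ of these.
\end{proof}

\begin{prop}\label{completion}
Let $K$ be a $k$-coloured cap of $\PG(N-1,q)$ such that at most $q^{f-2j-2}$ points lie on no bichromatic secant. Then
\[
t_2(N+\kappa f,q)\le\left(|K|+3q^{f/2}\right)q^{(\kappa f+1)/2}.
\]
\end{prop}
\begin{proof}
Write $\PG(N-1,q)=\PG(V)$. Let $Z$ be the set of points $v\notin K$ with the following property: whenever $v=\lambda x+\mu x'$ with $x,x'\in K$, the points $x,x'$ have the same colour and $\lambda=\mu$. No point of $Z$ is on a bichromatic secant, so $q|Z|\le|Y|$. By Lemma \ref{greedy}, there is $\eta:Z\to Y$ such that $\{(v,\eta(v)):v\in Z\}$ is a cap.

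Write $\{0\}\times U=H\oplus\langle e_0,e_1\rangle$, and take $M$ and $B$ from Lemma \ref{infinity}. In $\PG(V\oplus W)$, let $K'$ be the lift of $K$ with fibre $A_i+e_0$ over the points of colour $i$. Let $Z'$ be the lift of $Z$ with fibre $M+e_1+\eta(v)$ over $v$. Regard $B$ as a subset of $\PG(\{0\}\oplus W)$.

\medskip
{\em The set $K'\cup Z'\cup B$ is a cap.} A secant of $B$ lies in $\PG(W)$ and so misses $K'\cup Z'$. If a point of $B$ were collinear with two points of $K'\cup Z'$, these would lie in the same fibre, contradicting Lemma \ref{infinity} (i). By Lemma \ref{lift}, it remains to exclude collinear triples of $K'\cup Z'$ lying over three distinct points. Three points of $K'$ are excluded because $K$ is a cap. Three points of $Z'$ are excluded by projecting onto $V\oplus Y$.

Assume that $(x,w)\in K'$ is a linear combination of two points of $Z'$. Then $\pi(w)\in H+\langle e_1\rangle$. On the other hand $\pi(w)\in P_i+e_0$ for some $i$, and this set meets $\{0\}\times U$ only in $e_0$, a contradiction.

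Assume that $(v,w)\in Z'$ equals $\lambda(x,w_1)+\mu(x',w_2)$, for two points of $K'$. By the definition of $Z$, the points $x,x'$ have the same colour $i$ and $\lambda=\mu$. Hence $\pi(w)\in\lambda P_i$, which meets $\{0\}\times U$ only in $0$. This contradicts $\pi(w)\in H+e_1$.

\medskip
{\em Every point $(v,w)$ with $v\ne0$ belongs to this cap or to one of its secants.} If the point $v$ is not in $K\cup Z$, then $v=\lambda x+\mu x'$ with $x,x'\in K$ of colours $i,i'$ and $(\lambda,i)\ne(\mu,i')$. The claim then follows from $\lambda A_i+\mu A_{i'}=W$. Otherwise we may assume that $v$ is the chosen representative of a point of $K\cup Z$. Its fibre is $A+e$, for some $A\in\{M,A_1,\dots,A_k\}$ and $e\in W$, and the claim follows from Lemma \ref{infinity} (ii) applied to $w+e$.

\medskip
Now extend $K'\cup Z'\cup B$ to a complete cap. All the new points lie in $\PG(W)$. By Lemma \ref{infinity} (iii), the complete cap has size at most
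\[
|K|\,q^{(\kappa f+1)/2}+|Z||M|+2q^{(\kappa+1)f/2}\le|K|\,q^{(\kappa f+1)/2}+3q^{(\kappa+1)f/2}.\qedhere
\]
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
There is an absolute constant $r_0$ such that, for every $r\ge r_0$ and every even $q$,
\[
\frac{\sqrt{2q^{r+1}}}{q-1}-1\ \le\ t_2(r,q)\ \le\ \left(1+r^{-1/9}\right)\frac{\sqrt{2q^{r+1}}}{q-1}.
\]
\end{theorem}
\begin{proof}
The lower bound is \eqref{trivial}. For the upper bound, let $T$ be the power of $2$ with $r^{0.45}\le T<2r^{0.45}$ and let $k=9T$. Let $j$ be the least even integer with $2^{j/2}\ge4k$, so that $j=O(\log r)$. Put $g=\lceil\sqrt r\,\rceil$, and choose an odd $f$ with
\[
g\le r-(\kappa+1)f<g+8 .
\]
Put $N=r-\kappa f$. Then $N\ge r/4$ and $g\le N-f<g+8$. Finally choose $s\in\{2g,2g+1\}$ with $s\equiv N\pmod2$. If $r$ exceeds an absolute constant, then
\[
s\ge40\,T\log_2T,\qquad N\ge(24k+9)s,\qquad f\ge4j,\qquad N-s+2\le f-2j-2 .
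\]
So Proposition \ref{almost} gives a cap to which Proposition \ref{completion} applies. Since $f\le N-g$ and $N+\kappa f=r$, we obtain
\begin{align*}
t_2(r,q)&\le\left(\left(1+c_0T^{-1/4}\right)\frac{\sqrt{2q^N}}{q-1}+3q^{(N-g)/2}\right)q^{(\kappa f+1)/2}\\
&\le\left(1+c_0r^{-0.1125}+3\cdot2^{1-g/2}\right)\tau(r,q).
\end{align*}
As $0.1125>1/9$, the result follows.
\end{proof}

\begin{cor}
For every even $q$ and every sufficiently large $r$, independently of $q$, there is a quasi-perfect $[n,n-r-1,4]_q$ code of covering radius $2$ and covering density at most $1+3r^{-1/9}$. In the corresponding complete cap, all but a fraction $O(r^{-1/9})$ of the points of $\PG(r,q)$ lie on exactly one secant.
\end{cor}
\begin{proof}
Substituting the bound of Theorem \ref{main} into the formula for the density gives the first claim. Every point off the cap is on at least one secant, and the average number of secants through such a point is $1+O(r^{-1/9})$. This gives the second claim.
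\end{proof}

\section{A geometric description}

The cone $\cC_\alpha$ defines a conic of $\PG(4,Q)$ in the plane $p_3=\alpha p_1$, $p_4=\alpha p_2$. All these conics have the same nucleus $(0,0,0,0,1)$. Projection from the nucleus maps them bijectively onto lines of one regulus of the hyperbolic quadric $p_1p_4+p_2p_3=0$. By Lemma \ref{law}, the join of two of the conics is a member of the pencil generated by $\Phi_0$ and $\Phi_1$, and a point off the base locus lies on exactly one member.

In \cite{CCMP} the join of a single pair of varieties fills the space. Here each of about $Q$ pairs, taken from about $\sqrt{2Q}$ conics, fills its own quadric. The secants that join two points of one conic are a negligible part of the total, and this is the source of the constant $\sqrt2$.

The lines of the opposite regulus lift to lines that meet all the conics. These are the trisecants that Section \ref{construction} has to destroy, at a cost in dimension that grows with the number of colours. For saturating sets they do no harm, and the dimension can stay fixed.

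\begin{theorem}\label{saturating}
Let $r\ge6$ be even, or let $r\ge13$ be odd. As $q\to\infty$ through even values, the smallest saturating set of $\PG(r,q)$ has $(\sqrt2+o(1))\,q^{(r-1)/2}$ points, uniformly in $r$.
\end{theorem}
\begin{proof}
The lower bound is the trivial one. Let $s=1$ if $r$ is even and $s=2$ if $r$ is odd. Write $r+1=5s+2m$, so that $m\ge s$. Put $U=\F_{q^m}$ and $V=F^5\times U^2$. Proposition \ref{additive}, with $T\to\infty$ slowly, gives $I\subseteq F$ with $|I|\le(1+o(1))\sqrt{2Q}$ and $I+I=F$. Choose distinct $\sigma_\alpha\in U$ for $\alpha\in I$, and put $L_\alpha=\{(u,\sigma_\alpha u):u\in U\}$. By Lemma \ref{law}, every $(p,w)\in V$ with $\Phi_0(p)\Phi_1(p)\ne0$ is a sum of two vectors of the cone
\[
\bigcup_{\alpha\in I}\cC_\alpha\times L_\alpha .
\]
This cone has at most $|I|Q^2|U|$ vectors.

The form $\Phi_0$ involves only three coordinates of $F^5$, and $\Phi_1$ only four. So the zero set of either form in $V$ is a product $\Omega\times Y$, where $\Omega$ is a cone and $Y$ is a subspace, with $|Y|\ge Q|U|^2\ge Q^2|U|$ and $|\Omega||Y|\le2Q^4|U|^2$. Split $Y=Y_1\oplus Y_2$ with $|Y_2|=Q^2|U|$. The zero set is then the sum of the cones $\Omega\times Y_1$ and $\{0\}\times Y_2$, which together have at most $3Q^2|U|$ vectors.

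The points of all these cones form a saturating set of size at most
\[
(|I|+6)\,Q^2|U|/(q-1)\le(1+o(1))\,\tau(r,q).\qedhere
\]
\end{proof}

\begin{remark}
Two questions remain. We do not know whether $t_2(r,q)/\tau(r,q)\to1$ for some fixed $r$ as $q\to\infty$ through even values; Theorem \ref{main} only bounds the upper limit by $1+r^{-1/9}$. We also do not know whether Theorem \ref{main} holds for odd $q$. Lemma \ref{law} depends on the additivity of the square root, and we have found no substitute for it in odd characteristic.
\end{remark}

\end{document}
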